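\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cR}{\mathcal{R}}

\title{The Inverse Fermionic Universal One-Loop Effective Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fermionic universal one-loop effective action (UOLEA) gives Wilson coefficients in terms of the masses and couplings of heavy fermions. We prove that this map can be inverted, and that finitely many of its terms fix all the others. We allow Dirac and Majorana fermions with arbitrary non-zero masses and with scalar, pseudo-scalar, vector, axial-vector and tensor couplings. A complete set of flavour invariants can be written as linear combinations of off-shell Wilson coefficients, with universal weights that depend only on the masses. For at most $n$ Weyl fermions, the operators up to dimension $O(n^6\log^4 n)$ determine all masses and couplings up to a flavour rotation, and hence the entire effective action. The bound is independent of the masses, the couplings and the number of light fields. No bound below $\max(n,15)$ is possible.
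\end{abstract}

\tableofcontents

\section{Introduction and summary of results}

Particles too heavy to be produced are studied through the Wilson coefficients of an effective field theory (EFT). At one loop these coefficients are traces of coupling matrices, multiplied by model-independent functions of the masses. This universal one-loop effective action (UOLEA) was first worked out for bosons~\cite{HLM,Drozd}. Ellis, Quevillon, Vuong, You and Zhang~\cite{FUOLEA} obtained it for heavy fermions with scalar, pseudo-scalar, vector and axial-vector couplings, up to dimension six; see also Refs.~\cite{KSV,AH}, and Ref.~\cite{Salcedo} for earlier work on the chiral determinant. It has since been extended to dimension eight for scalar and pseudo-scalar couplings~\cite{CRR} and to curved space~\cite{LQ}. General prescriptions now reach any given dimension~\cite{BCRR,vG}.

Each extension supplies further terms of an infinite series. It does not tell us whether the series retains all the information about the heavy fermions, or how many terms are needed before the rest are fixed. At fixed dimension, many ultraviolet (UV) theories give the same coefficients~\cite{Hoeve}. Positivity can identify UV states when the coefficients are extremal~\cite{ZZ}, and one-loop dictionaries list the models that generate a given operator~\cite{GO}. The closest result to ours is that of Calisto, Cheung, Remmen, Sciotti and Tarquini~\cite{Calisto}, who reconstruct the spectrum and amplitudes of a \emph{tree-level} completion from its Wilson coefficients. Tree amplitudes are rational functions. Loop amplitudes have cuts, and they contain the couplings only through traces summed over all orderings. We know of no corresponding theorem at one loop.

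In this work we prove one for heavy fermions. A \emph{sector} consists of $n$ Weyl fermions, written as Majorana spinors $\Psi$, coupled to any number of real light fields $\phi^a$, $B^b_\mu$ and $C^c_{\mu\nu}=-C^c_{\nu\mu}$:
\begin{align}
\mathcal L_{\rm UV}\supset\tfrac12\bar\Psi\Big[\,&i\slashed\partial-(MP_L+M^\dagger P_R)-\phi^a(y_aP_L+y_a^\dagger P_R)\nonumber\\
&-\slashed B^b(g_bP_L-g_b^TP_R)-\sigma^{\mu\nu}C^c_{\mu\nu}(u_cP_L+u_c^\dagger P_R)\Big]\Psi .
\label{eq:LUV}
\end{align}
Here $M$ and $y_a$ are symmetric, $g_b$ is Hermitian and $u_c$ is antisymmetric. The masses are the singular values of $M$ and are non-zero. Gauge fields are included among the $B^b_\mu$. The $N$ Dirac fermions of Ref.~\cite{FUOLEA} are a special case with $n=2N$. A \emph{flavour rotation} $U\in U(n)$ sends $M\to U^*MU^\dagger$, acts likewise on $y_a$ and $u_c$, and sends $g_b\to Ug_bU^\dagger$.

We collect the parameters into Hermitian matrices on $\mathbb C^{2n}$,
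\begin{equation}
\bM=\begin{pmatrix}0&M^\dagger\\M&0\end{pmatrix},\qquad
X\in\left\{\begin{pmatrix}0&y_a^\dagger\\y_a&0\end{pmatrix},
\begin{pmatrix}g_b&0\\0&-g_b^T\end{pmatrix},
\begin{pmatrix}0&u_c^\dagger\\u_c&0\end{pmatrix}\right\},
\end{equation}
and set $\tau=\operatorname{diag}(1_n,-1_n)$. We call the $X$'s \emph{couplings}. The flavour invariants are
\begin{equation}
I_\pm(w)=\tr\Big[\frac{1\pm\tau}{2}\,w\Big],\qquad
w=X_1\bM^{j_1}X_2\bM^{j_2}\cdots X_k\bM^{j_k}.
\label{eq:word}
\end{equation}
The word $w$ is \emph{admissible} if every $j_e\ge3$ and at least seven of the $j_e$ are even. We write $J=\sum_e j_e$.

Operators $\mathcal O$ are taken off shell, that is, modulo total derivatives only. Every field and every derivative has dimension one, and $c_{\mathcal O}$ denotes the coefficient generated by the heavy fermion loop. Below, $C$ and the constants implied by $O(\cdot)$ are absolute.

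\begin{theorem}[Inverse UOLEA]\label{thm:inverse}
Fix a set of $\nu$ positive masses and an admissible word $w$. There are numbers $h^{w,\pm}_{\mathcal O}$ such that
\begin{equation}
I_\pm(w)=\sum_{\mathcal O}h^{w,\pm}_{\mathcal O}(m_1,\dots,m_\nu)\,c_{\mathcal O}
\label{eq:inverse}
\end{equation}
for every sector whose masses lie in this set. The sum runs over operators with $k$ fields and dimension at most $C\nu^2(k^3J+\nu^2)$. The weights do not depend on the values of the couplings or on the number of fermions.
\end{theorem}

A fermion that couples to nothing cannot be detected. We therefore call a sector \emph{reduced} if the couplings do not all vanish on any non-zero subspace invariant under $\tau$ and $\bM$.

\begin{theorem}[Finitely many terms suffice]\label{thm:finite}
Let $D(n)$ be the least integer with the following property: two reduced sectors of at most $n$ Weyl fermions, whose operators of dimensions $5,\dots,D(n)$ agree, are related by a flavour rotation. Then
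\begin{equation}
\max(n,15)\;\le\;D(n)\;\le\;C\,n^6\log^4(2n).
\label{eq:bound}
\end{equation}
In particular, the operators up to dimension $D(n)$ determine all higher ones.
\end{theorem}

The two spectra in Theorem~\ref{thm:finite} are not assumed to be equal, known or generic. The upper bound uses only operators with at least eight fields. Their loop integrals converge, so no renormalisation scheme or prescription for $\gamma^5$ enters. Table~\ref{tab:status} compares these results with earlier ones.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|c|}
\hline
Direction & Scope & Reference\\
\hline
UV $\to$ EFT & fermion loop, dimension six & \cite{FUOLEA,AH}\\
UV $\to$ EFT & fermion loop, dimension eight, (pseudo-)scalar couplings & \cite{CRR}\\
UV $\to$ EFT & prescriptions for any given dimension & \cite{BCRR,vG}\\
EFT $\to$ UV & tree level & \cite{Calisto}\\
EFT $\to$ UV & fermion loop, all masses and couplings & this work\\
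\hline
\end{tabular}
\caption{Status of matching and of its inverse.}
\label{tab:status}
\end{table}

Several of our tools are classical. The Wronskian argument is a standard way to bound multiplicities~\cite{BB}, and related bounds on vanishing moments are given in Ref.~\cite{BatBin}. The expansion of a propagator about the light cone is Hadamard's~\cite{Hadamard}. Finite determinacy from moments was studied for semi-algebraic sets in Ref.~\cite{LP}, and the use of traces of words to test unitary equivalence goes back to Specht~\cite{Specht}.

Sec.~\ref{sec:proof} proves Theorem~\ref{thm:inverse} and the upper bound in Theorem~\ref{thm:finite}. Sec.~\ref{sec:examples} gives an explicit inversion and the examples that establish the lower bound. We conclude in Sec.~\ref{sec:conclusion}.

\section{The inverse fermionic UOLEA}
\label{sec:proof}

The difficulty is that Wilson coefficients depend transcendentally on the masses and mix factorially many orderings. We first use finitely many coefficients to recover the exact dependence on one momentum. This gives access to the light-cone expansion, which is polynomial in the masses. Causality then isolates one ordering, and special kinematics isolate one flavour invariant.

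\subsection{One-loop matching from the path integral}

Embed $\Psi$ in the doubled flavour space as $(P_L\Psi,P_R\Psi)$. The operator in Eq.~\eqref{eq:LUV} becomes the restriction of $i\slashed\partial-\bM-\mathbf X$, where $\mathbf X$ is the sum of the couplings multiplied by $\phi^a$, $\slashed B^b$ or $\sigma^{\mu\nu}C^c_{\mu\nu}$. Its image lies in the subspace $\gamma^5\tau=1$. The expansion used in Ref.~\cite{FUOLEA} therefore takes the form
\begin{equation}
S_{\rm eff}=\frac i2\sum_{k\ge1}\frac1k\operatorname{Tr}\Big[\frac{1+\gamma^5\tau}{2}\,(\mathbf XS)^k\Big],\qquad S=(i\slashed\partial-\bM)^{-1}.
\label{eq:Seff}
\end{equation}
Note that $\bM$ commutes with the Dirac matrices, and that $(1+\gamma^5\tau)/2=\sum_\pm P_\pm(1\pm\tau)/2$ with $P_+=P_R$ and $P_-=P_L$.

Fix $k\ge7$ light fields, not necessarily different, at points $x_1,\dots,x_k$. Vertex $i$ carries a coupling $X_i$ and a Dirac matrix $\Gamma_i$, which is $1$, $\slashed\epsilon_i$ or $\sigma^{\mu\nu}\epsilon_{i\mu\nu}$. We choose the polarisations so that every $\Gamma_i$ is invertible. By the Majorana condition, the two orientations of a loop contribute equally. The vertex function $G(x_1,\dots,x_k)$ is thus a sum over unoriented cycles $\pi$ through the $k$ points. The points $x_1$ and $x_k$ cut each cycle into two \emph{arcs}.

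Set $x_1=0$. For a monomial $f$ in the components of $x_2,\dots,x_{k-1}$, define in Euclidean space
\begin{equation}
G_f(x_k)=\int d^4x_2\cdots d^4x_{k-1}\,f\,G .
\end{equation}
Its Fourier transform $\hat G_f(Q)$ is a derivative of the momentum-space vertex function at $p_2=\dots=p_{k-1}=0$, $p_k=Q$. It is analytic for real $Q$. Its Taylor coefficients of order $r$ are linear combinations of Wilson coefficients of dimension $k+\deg f+r$.

In the four lemmas below we consider a finite \emph{linear combination} of sectors, with complex weights and with all masses in a given set of $\nu$ values. The symbols $G$, $c_{\mathcal O}$ and $I_\pm$ denote the weighted sums.

\subsection{Resumming one momentum}

\begin{lemma}\label{lem:zero}
If the Wilson coefficients with these $k$ fields vanish up to dimension $C\nu^2(k+L+\nu^2)$, with $C$ sufficiently large, then $\hat G_f\equiv0$ whenever $\deg f\le L$.
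\end{lemma}

\begin{proof}
Put $Q=z\hat n$ for a unit vector $\hat n$. The even part in $z$, and the odd part divided by $z$, are functions of $s=z^2$. Let $A(s)$ be either of them.

The propagators on one arc carry momentum $q$, and those on the other carry $q+Q$. Numerators and denominators have degree $O(k+L)$. Partial fractions on each arc, followed by one Feynman parameter, give
\begin{equation}
A=\sum_\kappa F_\kappa,\qquad
F_\kappa(s)=\int_0^1d\alpha\,\frac{N_\kappa(\alpha,s)}{\mu_\kappa^{\,a}},\qquad
\mu_\kappa=\alpha m^2+(1-\alpha)m'^2+s\,\alpha(1-\alpha).
\label{eq:bubbles}
\end{equation}
Here $\kappa=(m,m')$ runs over at most $\nu^2$ pairs of masses, $N_\kappa$ is a polynomial, and $a$ and $\deg N_\kappa$ are $O(k+L)$. Individual partial fractions may diverge, and we regulate them dimensionally. They give polynomials, and polynomials times $\ln\mu_\kappa$. An integration by parts in $\alpha$ brings these to the form~\eqref{eq:bubbles}.

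The roots $\alpha_\pm$ of $\mu_\kappa$ coincide only at the two zeros of
\[
\lambda_\kappa=\big(s+(m+m')^2\big)\big(s+(m-m')^2\big).
\]
Let $\rho_\pm$ be the residues of the integrand at $\alpha_\pm$. Then
\begin{equation}
F_\kappa=\text{(rational function of $s$)}+\sum_\pm\rho_\pm\ln(1-1/\alpha_\pm).
\end{equation}
The two logarithms have the constant sum $\ln(m^2/m'^2)$. With $H_\kappa=\rho_+-\rho_-$, continuation around a closed path therefore acts as
\begin{equation}
F_\kappa\to F_\kappa+\text{const}\cdot H_\kappa,\qquad H_\kappa\to\pm H_\kappa .
\label{eq:monodromy}
\end{equation}
The rational part and the $\rho_\pm$ are polynomials of degree $O(k+L)$ in $s^{\pm1}$, $\alpha_\pm^{\pm1}$, $(1-\alpha_\pm)^{-1}$ and $(\alpha_+-\alpha_-)^{-1}$. So $F_\kappa$ and $H_\kappa$ are singular only at $0$, $\infty$ and the zeros of $\lambda_\kappa$. On each branch they grow there no faster than a pole of some order $\delta=O(k+L)$.

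Suppose that $A\not\equiv0$ and that it vanishes to order $p$ at $s=0$. Among the $F_\kappa$ and $H_\kappa$ choose a basis of their span. Let $r\le2\nu^2$ be its size and $\mathcal W$ its Wronskian. By Eq.~\eqref{eq:monodromy} the monodromy has eigenvalues $\pm1$, so $\mathcal W^2$ is single valued. It has at most power growth at its singular points, and is therefore a non-zero rational function.

Each basis element is singular at no more than two finite non-zero points. There, it and its first $r-1$ derivatives grow no faster than a pole of order $\delta+r$. Including the point at infinity, the poles of $\mathcal W$ away from the origin have total order at most $2r(\delta+r)+r\delta$. A rational function has as many zeros as poles, so this number also bounds the order of $\mathcal W$ at the origin.

Now replace a suitable basis element by $A$. This changes $\mathcal W$ by a non-zero constant, and shows that its order at the origin is at least $p-r(\delta+r)$. Hence
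\[
p\le4r(\delta+r)=O\big(\nu^2(k+L+\nu^2)\big),
\]
contrary to the hypothesis. So $A\equiv0$ for every $\hat n$.
\end{proof}

\subsection{Universal structures inside the light cone}

We now pass to Minkowski space. Direct both arcs of a cycle $\pi$ from $x_1$ to $x_k$, and let $\mathcal C_\pi$ be the region in which every step on both arcs is future timelike. For the cycle $\pi_0=(1,2,\dots,k)$ write $\xi_e=x_{e+1}-x_e$, with $x_{k+1}=x_1$. For fixed $J$ define the polynomial
\begin{equation}
\cR_{\pi_0}=\sum_{\substack{j_e\ge3\\ \sum j_e=J}}\ \prod_{e=1}^k b_{j_e}\,(\xi_e^2)^{a_e}
\sum_\pm I_\pm\big(X_1\bM^{j_1}\cdots X_k\bM^{j_k}\big)\,
\tr\big[P_\pm\Gamma_1\slashed\xi_1^{\,\varepsilon_1}\cdots\Gamma_k\slashed\xi_k^{\,\varepsilon_k}\big].
\label{eq:R}
\end{equation}
Here $j_e=2a_e+3+\varepsilon_e$ with $\varepsilon_e\in\{0,1\}$, and the $b_j$ are non-zero numbers that arise in the next proof. The other $\cR_\pi$ are defined in the same way. All have degree at most $J$.

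\begin{lemma}\label{lem:causal}
Suppose that $\hat G_f\equiv0$ whenever $\deg f\le L$. Let $\psi(x_2,\dots,x_k)$ be a polynomial of degree at most $L$ that is divisible by $\prod_{i<j}[(x_i-x_j)^2]^2$. Then, for every $J$,
\begin{equation}
\sum_\pi\int_{\mathcal C_\pi}d^4x_2\cdots d^4x_k\;\psi\,e^{-x_k^0}\,\cR_\pi=0 .
\label{eq:moments}
\end{equation}
\end{lemma}

\begin{proof}
For $x_k\ne0$, $G_f$ is a sum of products of two arcs. Each arc is the Fourier transform of a rational function of $q$ whose denominators are powers of $q^2+m^2$. It is therefore a finite sum of $x$- and $m^2$-derivatives of Euclidean scalar propagators,
\begin{equation}
\frac{mK_1(m|x|)}{4\pi^2|x|}=\frac1{4\pi^2x^2}+v_m(x^2)\ln x^2+\text{entire},\qquad
v_m(x^2)=\frac{mI_1(m|x|)}{8\pi^2|x|},
\end{equation}
where $I_1$ and $K_1$ are modified Bessel functions. So $G_f$ is a quadratic polynomial in $\ln x_k^2$ with meromorphic coefficients. Since $G_f=0$, each coefficient vanishes. The coefficient of $\ln^2x_k^2$ is obtained by replacing the scalar propagator with $v_m$ in both arcs.

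The retarded scalar propagator is
\begin{equation}
\Delta_{\rm ret}(x)=\theta(x^0)\left[\frac{\delta(x^2)}{2\pi}-\theta(x^2)\,\frac{mJ_1(m\sqrt{x^2})}{4\pi\sqrt{x^2}}\right],
\label{eq:ret}
\end{equation}
and the advanced one is $\Delta_{\rm ret}(-x)$. Inside their cones, both equal $-2\pi v_m(-x^2)$. The factor $-2\pi$ does not depend on $m$. Moreover, an arc built from retarded or advanced propagators is the Fourier transform of the same rational function as before, with a different contour. Continuing to future timelike $x_k$, we conclude that $\int fG=0$ also holds for the causal loop, in which every propagator is supported on future-directed steps from $x_1$ towards $x_k$.

Inside the cone each causal arc is an entire function of $x_k$. By dimensional analysis, its Taylor expansion in $x_k$ is its expansion in $\bM$. The identity therefore holds separately at each order $J$ in $\bM$.

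Expand the causal propagator as
\[
S=-(i\slashed\partial+\bM)\Delta_{\rm ret}=\sum_j\bM^jS_j,
\]
and similarly in the advanced case. By Eq.~\eqref{eq:ret}, the terms $S_0$, $S_1$ and $S_2$ are supported on the light cone and are annihilated by $(x^2)^2$. For $j=2a+3+\varepsilon\ge3$, $S_j(-\xi)$ equals $b_j(\xi^2)^a\slashed\xi^{\,\varepsilon}$ inside the cone and zero outside, with $b_j\ne0$. The factor in $\psi$ thus removes every term with some $j_e\le2$, and leaves $\cR_\pi$ on $\mathcal C_\pi$.

Finally we integrate over $x_k$ with weight $e^{-x_k^0}$. This converges absolutely, because all the points lie in the causal diamond between $x_1$ and $x_k$.
\end{proof}

\subsection{Isolating one ordering of the loop}

There are $(k-1)!/2$ terms in Eq.~\eqref{eq:moments}. Nevertheless, a test function whose degree is polynomial in $k$ removes all but one of them.

\begin{lemma}\label{lem:cycle}
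Let $J\ge3k$. There is an $L=O(k^3J)$ such that Eq.~\eqref{eq:moments}, for all $\psi$ as in Lemma~\ref{lem:causal}, implies $\cR_{\pi_0}\equiv0$.
\end{lemma}

\begin{proof}
Use the independent variables $\xi_e=(t_e,\vec\xi_e)$, $e=1,\dots,k-1$. In this proof all sums and products over $e$ have this range. Put
\begin{equation}
\Omega_0=\prod_e\xi_e^2,\qquad \Omega=\prod_{j\ge i+2}(x_i-x_j)^2,\qquad d=J+4 .
\end{equation}
Every $\Omega_0^2\cR_\pi$ has degree at most $d$ in each $t_e$. Suppose that $\cR_{\pi_0}\not\equiv0$. Repeated division by $\xi_e^2=t_e^2-\vec\xi_e^{\;2}$ gives
\begin{equation}
\Omega_0^2\cR_{\pi_0}=\sum_\beta U_\beta\prod_e(\xi_e^2)^{\beta_e},
\end{equation}
where each $U_\beta$ has degree at most one in every $t_e$. Choose a multi-index $\beta$ with $U_\beta\neq0$ that is minimal in the componentwise order. Let $E$ be the least even integer with $E\ge(k-1)(d+1)+2$. Define $\psi$ by
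\begin{equation}
\psi\,e^{-x_k^0}=\Omega_0^2\Big(\prod_e\partial_{t_e}^{d+1}\Big)\Phi,\qquad
\Phi=e^{-\sum_et_e}\;\Omega^E\;\overline{U_\beta}\,\prod_e(\xi_e^2)^{d-\beta_e}.
\end{equation}
Then $\psi$ is a polynomial divisible by $\Omega_0^2\Omega^2$, as required. Since $\deg\Omega<k^2$, its degree is $O(k^3J)$.

\emph{Cycles $\pi\ne\pi_0$ contribute zero.} Such a cycle misses some edge $(e,e+1)$ with $e<k$. Integrate over this $t_e$ first. As a function of $t_e$, the restriction of $\Omega_0^2\cR_\pi$ to $\mathcal C_\pi$ is piecewise polynomial of degree at most $d$, and vanishes for large negative $t_e$. It can jump only where an edge $(i,j)$ of $\pi$ with $i\le e<j$ becomes null. Since $(i,j)\neq(e,e+1)$, these points are zeros of $\Omega$.

After the derivatives in the other variables have acted, $\Phi$ is still divisible by $\Omega^{d+1}$. It also decays as $t_e\to+\infty$. So $d+1$ integrations by parts produce no boundary terms, and they annihilate each polynomial piece.

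\emph{The cycle $\pi_0$ does not contribute zero.} Its region is $t_e>|\vec\xi_e|$ for all $e$. For a polynomial $h(t)$ of degree at most $d$,
\begin{equation}
\int_{|\vec\xi|}^\infty dt\;h\,\partial_t^{d+1}\Phi=\sum_{l=0}^d(-1)^{l+1}\,\partial_t^lh\;\partial_t^{d-l}\Phi\,\Big|_{t=|\vec\xi|}.
\end{equation}
If $h$ contains the factor $(\xi_e^2)^{\beta'_e}$, only the terms with $\beta'_e\le l\le\beta_e$ survive. Applying this in every variable and using the minimality of $\beta$, we are left with $\beta'=\beta$. Eq.~\eqref{eq:moments} becomes, up to a non-zero constant,
\begin{equation}
\int\prod_e\Big(d^3\vec\xi_e\;|\vec\xi_e|^d\,e^{-|\vec\xi_e|}\Big)\,\Omega^E\,|U_\beta|^2\,\Big|_{t_e=|\vec\xi_e|}=0 .
\end{equation}
The integrand is non-negative. A sum of non-parallel future null vectors is timelike, so $\Omega\ne0$ almost everywhere. Hence $U_\beta$ vanishes on the product of the forward light cones. But it has degree at most one in each $t_e$, and $|\vec\xi_e|$ is not a rational function of $\vec\xi_e$. Thus $U_\beta\equiv0$, a contradiction.
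\end{proof}

\subsection{Separating the Dirac traces}

The traces in Eq.~\eqref{eq:R} obey linear relations, because $\sum_e\xi_e=0$. We show that these relations cannot hide an admissible word.

\begin{lemma}\label{lem:spin}
If $\cR_{\pi_0}\equiv0$, then $I_+(w)=I_-(w)=0$ for every admissible word $w$ in Eq.~\eqref{eq:R}.
\end{lemma}

\begin{proof}
The identity holds for complex $\xi_e$ with $\sum_e\xi_e=0$. For each term let $K$ be the set of $e$ with $j_e$ even, that is, with $\varepsilon_e=1$. Then
\[
2\sum_ea_e+|K|=J-3k .
\]
Fix $K$ with $|K|\ge7$. By downward induction we may assume the claim for all sets that strictly contain $K$.

Start from a closed polygon with $\xi_e=0$ for $e\notin K$, in which the $\xi_e$ with $e\in K$ are null, non-zero and not all parallel. At this point the map $(\xi_e)_{e\in K}\mapsto\big(\sum\xi_e,(\xi_e^2)_{e\in K}\big)$ has surjective differential. Indeed, a linear dependence would give a vector $v$ and numbers $\zeta_e$ with $v=\zeta_e\xi_e$ for all $e\in K$, which forces $v=0$ and $\zeta_e=0$.

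Take any numbers $s_1,\dots,s_k$. For $e\notin K$, set $\xi_e$ equal to $\eta$ times a vector whose square is $s_e$. By the implicit function theorem, the other edges can be moved by $O(\eta)$ so that the polygon stays closed and $\xi_e^2=\eta^2s_e$ for all $e$. A term with set $K'$ is then of order $\eta^{J-3k-|K\cap K'|}$. The terms with $K'\supsetneq K$ are absent, so only $K'=K$ contributes at order $\eta^{J-3k-|K|}$. Different words with this $K$ multiply different monomials $\prod_es_e^{a_e}$. For each of them we obtain
\begin{equation}
I_+(w)\,T_++I_-(w)\,T_-=0,
\label{eq:TT}
\end{equation}
where $T_\pm$ are the Dirac traces evaluated on the initial polygon.

If the traces contain an odd number of $\gamma$ matrices, then $w$ anticommutes with $\tau$, and $I_\pm(w)=0$ trivially. Otherwise, number the edges in $K$ as $1,\dots,|K|$ and write $\xi_e=\lambda_e\tilde\lambda_e$ in spinors. Each $T_\pm$ is a product of $|K|$ factors. Each factor is a non-degenerate bilinear form in one spinor from each of two successive edges, because the $\Gamma_i$ are invertible. The corresponding factors of $T_+$ and $T_-$ use opposite spinors of both edges.

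Choose one spinor of edge 2 so that the factor of $T_+$ joining edges 1 and 2 vanishes. Solve $\sum_e\lambda_e\tilde\lambda_e=0$ by
\begin{equation}
\tilde\lambda_3=-\sum_{e\ne3,5}\frac{\langle\lambda_5\lambda_e\rangle}{\langle\lambda_5\lambda_3\rangle}\tilde\lambda_e,\qquad
\tilde\lambda_5=-\sum_{e\ne3,5}\frac{\langle\lambda_3\lambda_e\rangle}{\langle\lambda_3\lambda_5\rangle}\tilde\lambda_e,
\end{equation}
and take all remaining spinors generic. A factor of $T_-$ that contains $\tilde\lambda_3$ or $\tilde\lambda_5$ pairs it with a spinor of edge 2, 4 or 6. It is therefore a non-constant function of the free spinor $\tilde\lambda_7$. Every other factor of $T_-$ pairs two independent spinors. So $T_+=0$ and $T_-\ne0$, and Eq.~\eqref{eq:TT} gives $I_-(w)=0$. Exchanging the two chiralities gives $I_+(w)=0$.
\end{proof}

\subsection{Results for the inverse map}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
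Take $L=O(k^3J)$ as in Lemma~\ref{lem:cycle}. Suppose that a linear combination of sectors with masses in the given set has $c_{\mathcal O}=0$ for all operators in the stated range. Lemmas~\ref{lem:zero}--\ref{lem:spin} show that it has $I_\pm(w)=0$. Thus $I_\pm(w)$ is a well-defined linear function on the span of the vectors $(c_{\mathcal O})$ of all such sectors. Extending it linearly gives Eq.~\eqref{eq:inverse}.
\end{proof}

For Theorem~\ref{thm:finite} we need one published result. Shitov~\cite{Shitov} proved that the algebra generated by any set of $N\times N$ matrices is spanned by the words of length at most $2N\log_2N+4N$ in those matrices.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:finite}]
Let $\tau$, $\bM$ and the couplings act on the direct sum of the two doubled flavour spaces, which has dimension at most $4n$. Write $\operatorname{str}$ for the difference of the two traces. Let $\mathcal A$ be the algebra generated by $\bM$ and the couplings. Then $\mathcal B=\mathcal A+\mathcal A\tau$ is a unital $*$-algebra.

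Since $\bM^{-1}$ is a polynomial in $\bM$, the algebra $\mathcal A$ is also generated by $\bM$ and the matrices $X\bM^3$. It is spanned by the words $v$ in these generators of length at most
\[
\ell=8n\log_2(4n)+16n .
\]
For any coupling $X$, the word $w=(X\bM^4)^8v$ is admissible, with $8\le k\le\ell+8$ and $J\le3\ell+32$. Apply Theorem~\ref{thm:inverse} to the union of the two spectra, for which $\nu\le2n$. Agreement up to dimension $O(n^2\ell^4)$ then implies
\begin{equation}
\operatorname{str}\big[(X\bM^4)^8\,b\big]=0\qquad\text{for all }b\in\mathcal B .
\end{equation}

The matrix $X\bM^4$ is similar to the Hermitian matrix $\bM^2X\bM^2$, so it is diagonalisable. It therefore equals its own eighth power times a polynomial in itself. By cyclicity, $\operatorname{str}$ vanishes on the two-sided ideal of $\mathcal B$ generated by the couplings. This ideal has a unit, which is a central projection. All couplings vanish on the range of the complementary projection. Both sectors are reduced, so that range is zero and the ideal is all of $\mathcal B$.

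The two sectors are thus $*$-representations of $\mathcal B$ with the same character. Hence a unitary map $\mathcal U$ intertwines $\tau$, $\bM$ and all the couplings.

It remains to choose $\mathcal U$ to be a flavour rotation. Let $\mathcal J(v_1,v_2)=(\bar v_2,\bar v_1)$ on $\mathbb C^n\oplus\mathbb C^n$. Conjugation by $\mathcal J$ fixes $\bM$ and the Yukawa couplings, and reverses the sign of $\tau$ and of the vector and tensor couplings. So $\mathcal J\mathcal U\mathcal J$ is also an intertwiner, and so is
\[
e^{i\theta}\mathcal U+e^{-i\theta}\mathcal J\mathcal U\mathcal J .
\]
This map commutes with $\mathcal J$ and is invertible for generic $\theta$. The unitary factor in its polar decomposition is an intertwiner that commutes with $\tau$ and $\mathcal J$. It therefore has the form $\operatorname{diag}(U,U^*)$, which is a flavour rotation.

Finally, the terms of Eq.~\eqref{eq:Seff} of dimension above four are convergent and invariant under flavour rotations. They all agree in the two sectors.
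\end{proof}

The proof gives $D(n)=O(n^2\ell^4)$. A linear bound on $\ell$, as announced in Ref.~\cite{Paz}, would remove the logarithms from Eq.~\eqref{eq:bound}. We do not rely on it.

\section{Examples}
\label{sec:examples}

The first example shows how derivative operators resolve the order of the couplings. The other two prove the lower bound in Theorem~\ref{thm:finite}.

\subsection{Inverting the dimension-six terms of a degenerate multiplet}

Consider Dirac fermions of common mass $m$ with only a scalar coupling $W=\phi_1Y_1+\phi_2Y_2$, where the $Y_a$ are Hermitian. The Coleman--Weinberg potential gives, for $D\ge5$,
\begin{equation}
\mathcal L_{\rm EFT}\supset\frac{3(-1)^{D-1}(D-5)!}{\pi^2\,D!\;m^{D-4}}\,\tr W^D .
\label{eq:CW}
\end{equation}
These terms contain only symmetrised traces. Evaluating the master integrals in the two-derivative terms of Ref.~\cite{FUOLEA} gives
\begin{equation}
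\mathcal L_{\rm EFT}\supset\frac1{16\pi^2m^2}\tr\Big[\tfrac25\,W^2\,\partial_\mu W\partial^\mu W+\tfrac35\,W\partial_\mu W\,W\partial^\mu W\Big].
\end{equation}
In units of $1/(16\pi^2m^2)$, the coefficients of $\phi_1^2(\partial\phi_2)^2$ and $\phi_1\phi_2\,\partial\phi_1\!\cdot\!\partial\phi_2$ are
\begin{equation}
c_1=\tfrac25\tr Y_1^2Y_2^2+\tfrac35\tr(Y_1Y_2)^2,\qquad
c_2=\tfrac{16}5\tr Y_1^2Y_2^2+\tfrac45\tr(Y_1Y_2)^2 .
\end{equation}
Within this class of models the two orderings are therefore recovered as
\begin{equation}
\tr Y_1^2Y_2^2=\tfrac38c_2-\tfrac12c_1,\qquad \tr(Y_1Y_2)^2=2c_1-\tfrac14c_2 .
\end{equation}
Theorem~\ref{thm:inverse} guarantees formulae of this type for long words, with non-degenerate masses and all the Lorentz structures present at once.

\subsection{Different heavy sectors with the same low-dimension operators}

For $j=1,\dots,N$ let $r_j=2+\cos[(\theta+2\pi j)/N]$. Expanding in exponentials shows that $\sum_jr_j^p$ is independent of $\theta$ for $p<N$, while
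\begin{equation}
\sum_jr_j^N=\text{const}+2^{1-N}N\cos\theta .
\label{eq:powers}
\end{equation}

Take $n=N\ge5$ Majorana fermions of mass $m$, with real diagonal couplings $y_j=y\,r_j$ to one scalar, $y\neq0$. This sector is reduced. Every operator with $p$ fields is proportional to $\sum_jy_j^p$, so no operator of dimension below $n$ depends on $\theta$. The coefficient of $\phi^n$ is half of that in Eq.~\eqref{eq:CW}, and it does depend on $\theta$. Hence $D(n)\ge n$.

The same degeneracy occurs in the Standard Model EFT. Take $N$ copies of a vector-like doublet and singlet, all of mass $m$, with interactions $y_j\bar L_jHE_j+\text{h.c.}$ and $y_j^2=y^2r_j$. An operator with $2p$ Higgs fields is proportional to $\sum_jr_j^p$, so all operators of dimension below $2N$ are independent of $\theta$. For $N=4$, Eqs.~\eqref{eq:CW} and~\eqref{eq:powers} give the first dependence as
\begin{equation}
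\mathcal L_{\rm EFT}\supset-\frac{y^8\cos\theta}{2240\pi^2m^4}\,(H^\dagger H)^4 .
\end{equation}
For $N=5$, even the complete dimension-eight action of the heavy loop is independent of $\theta$.

\subsection{A single fermion with a complex Yukawa coupling}

Take one Majorana fermion of mass $m>0$, with coupling $ye^{i\alpha}$ to one real scalar, where $y>0$ and $\sin\alpha\ne0$. The sectors with phases $\alpha$ and $-\alpha$ are inequivalent, because $I_+(\bM X)=mye^{i\alpha}$. They are related by a spatial reflection, so they differ only in operators with one $\epsilon$ tensor.

In a non-vanishing operator of this kind, the $\epsilon$ tensor is contracted with derivatives acting on four different factors of $\phi$. Call these factors marked. Regard each further contracted pair of derivatives as an edge between factors, possibly a loop. Suppose that there are at most two edges.
\begin{itemize}
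\item If two marked factors meet no edge, exchanging them reverses the sign of the operator, which therefore vanishes.
\item Otherwise at least three marked factors meet an edge, so one edge joins two distinct marked factors. If the other edge meets neither of them, we exchange these two. If it meets one of them, the edges form a path through three marked factors, and we exchange its ends. The operator again vanishes.
\end{itemize}
At least three edges, and hence ten derivatives, are needed. With only four fields the operator is a total derivative, since $\epsilon_{\mu\nu\rho\sigma}p_1^\mu p_2^\nu p_3^\rho p_4^\sigma=0$ by momentum conservation. The two sectors thus agree through dimension 14, and $D(n)\ge15$ for every $n$. This completes the proof of Theorem~\ref{thm:finite}.

\section{Conclusion}
\label{sec:conclusion}

The fermionic UOLEA was introduced as a universal map from heavy fermion parameters to Wilson coefficients. We have shown that this map loses only the choice of flavour basis and any fermions that couple to nothing. For given masses it has a universal linear inverse on a complete set of flavour invariants. For unknown masses, the operators up to a dimension polynomial in the number of fermions fix the UV sector and every remaining term of the expansion. Dimensions six and eight do not suffice in general, even for a single fermion.

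The results have definite limits. They concern loops containing only heavy fermions. They use off-shell coefficients, as the UOLEA does, and we have not proved the corresponding statement after the equations of motion of the light fields are applied. They assume exact coefficients and give no estimate of the sensitivity to errors. We have shown that the weights in Eq.~\eqref{eq:inverse} exist, but have not found them in closed form. Finally, a large gap remains between the two sides of Eq.~\eqref{eq:bound}. Closing it, and including bosonic and heavy-light loops, are natural next steps.

\end{document}
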